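# Local Asymptotic Normality and Efficient Likelihood Inference for Non-Gaussian Rough Homogenization Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A slow variable driven by a nonlinear function of a fast fractional Ornstein–Uhlenbeck process can homogenize to a Hermite process of order $q\ge2$, such as the Rosenblatt process. We develop the likelihood theory of these limits, observed at $n$ points with unknown drift, diffusion coefficient and Hurst index $H$. For every $q$ and $H$, the Fisher information per observation converges to a positive definite matrix. The model is locally asymptotically normal, and the Maximum Likelihood Estimator is asymptotically normal and efficient. This holds for every $H$ when $H$ is known, and for almost every $H$ when it is estimated jointly. The conclusions persist for suitably subsampled multiscale data. The likelihood has no explicit form, and the proof instead uses self-similarity to approximate the score by sums of local statistics.

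**Keywords:** rough homogenization; Hermite process; Rosenblatt process; Fisher information; local asymptotic normality.

## 1 Introduction

Homogenization replaces a system with fast and slow components by an effective model for the slow one. In practice the coefficients of that model have to be learned from observations of the original system. This raises two questions: how well can the effective model be estimated at all, and does its Maximum Likelihood Estimator (MLE) reach that accuracy on multiscale data?

For Brownian systems, Pavliotis and Stuart [20] showed that the MLE is biased unless the data are subsampled. Alonso-Martin, Boedihardjo and Papavasiliou [2] obtained the analogous result for the diffusion coefficient when the fast variable is a fractional Ornstein–Uhlenbeck (fOU) process entering linearly. The limit is then a fractional Brownian motion (fBM). Its likelihood is Gaussian, and efficiency of the MLE and local asymptotic normality (LAN) are known [11, 9, 6].

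If the fast variable enters through a function of Hermite rank $q\geq 2$ and its memory is long enough, the limit is a non-Gaussian Hermite process [12, 21, 13]. Inference for these processes has relied on variations and related statistics. The normalized quadratic variation has non-Gaussian fluctuations of order $n^{-(2-2H)/q}$ [22, 8], and the Whittle estimator also obeys a non-central limit theorem [5]. Gaussian limits have been recovered by compensation when $q=2$ and $H<2/3$ [22], and by keeping only selected increments [4, 3]. The drift of a Rosenblatt-driven equation is identifiable on a bounded interval [10]. Recently, Alonso-Martin [1] transferred the consistency and the non-central limit of quadratic variations to multiscale data. These results do not identify the best possible accuracy. Even the existence of the likelihood was established only recently [18], and to our knowledge nothing has been proved about its asymptotics for any $q\ge2$.

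We provide such a theory for all orders $q$. We identify the limiting Fisher information, prove LAN, and show that the MLE attains the resulting bound. On a fixed time interval the rates are $\sqrt n$ for $H$, $\sqrt n/\log n$ for the diffusion coefficient, and $n^{H-1/2}$ for the drift. When $H$ is estimated, our proof leaves out a Lebesgue-null set of values of $H$. When $H$ is known, as in the main results of [2], there is no exceptional set.

The usual routes to LAN need an explicit Gaussian likelihood, independent innovations or a Markov structure, and none is available here. We show instead that the normalized score of a long block, rescaled to the unit interval, converges weakly to zero. The dependence between separated intervals is described by a compact operator, so the scores of separated blocks are almost uncorrelated in spite of the long memory. Sums of local statistics therefore exhaust the Fisher information, and this turns out to imply LAN.

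Several tools are borrowed. The Malliavin representation of the score follows Gobet [14], and the coefficients $\rho_j$ below are analogues of those defining the power rank of Ho and Hsing [15]. The non-diagonal localization is that of Brouste and Fukasawa [6]. The passage from LAN to the MLE follows Ibragimov and Has'minskii [16].

## 2 Preliminaries

Throughout, $q\ge2$ is a fixed integer, $H\in(1/2,1)$ and $\gamma=(2-2H)/q$, so that $q\gamma<1$. The constants in $\lesssim$ do not depend on $n$ and are uniform for $H$ in compact sets. We fix an integer $r$ such that $r\gamma>1$ on the compact set under consideration.

Let $W$ be an isonormal process on the real Hilbert space
$$\mathfrak H=\{f\in L^2(\mathbb R;\mathbb C):f(-\lambda)=\overline{f(\lambda)}\}.$$
We write $I_j$ for multiple integrals, $D$ for the Malliavin derivative and $\operatorname{div}$ for its adjoint [19]. Set $\hat\varphi(\lambda)=\int e^{it\lambda}\varphi(t)dt$ and
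$$a(\lambda)=c_\gamma^{1/2}|\lambda|^{(\gamma-1)/2},\qquad c_\gamma=\big(2\Gamma(\gamma)\cos(\pi\gamma/2)\big)^{-1}.$$
Thus $a^2$ is the spectral density of the covariance $|t|^{-\gamma}$. If $\varphi$ is bounded with compact support, $\gamma_i>0$ and $\sum\gamma_i<1$, the Riesz composition formula gives
$$\int_{\mathbb R^j}|\hat\varphi(\lambda_1+\dots+\lambda_j)|^2\prod_ic_{\gamma_i}|\lambda_i|^{\gamma_i-1}d\lambda=\iint\frac{\varphi(s)\varphi(t)}{|t-s|^{\sum\gamma_i}}\,ds\,dt.\tag{2.1}$$

**Definition 2.1.** Put $\mathcal W_0(\varphi)=\int\varphi$ and
$$\mathcal W_j(\varphi)=I_j\Big(\hat\varphi(\lambda_1+\dots+\lambda_j)\prod_ia(\lambda_i)\Big),\qquad1\le j\le q.$$
The **Hermite process** of order $q$ and index $H$ is $Z_t=\kappa\,\mathcal W_q(\mathbf 1_{[0,t]})$, where $\kappa^2=H(2H-1)/q!$.

It is $H$-self-similar, has stationary increments, and satisfies $\mathbb EZ_t^2=t^{2H}$. Differentiation in $H$ multiplies the kernels by an affine function of $\sum\log|\lambda_i|$. By (2.1) with exponents close to $\gamma$, the map $H\mapsto Z_t$ is therefore $C^1$ in $L^2$, and hence in every Malliavin–Sobolev space. Scaling gives
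$$\|\partial_HZ_t\|_2\lesssim t^H(1+|\log t|).\tag{2.2}$$

**Definition 2.2.** Let $Y^\epsilon$ be the stationary fOU process with Hurst index $1-\gamma/2$, relaxation time $\epsilon$ and unit variance. Its spectral density is proportional to $|\lambda|^{\gamma-1}/(1+\epsilon^2\lambda^2)$ [7]. Let $G=\sum_{j=q}^dg_j\mathrm{He}_j$ be a polynomial of degree $d$, expanded in Hermite polynomials, with $g_q>0$. The **multiscale system** is
$$dX^\epsilon_t=\mu\,dt+\epsilon^{H-1}G(Y^\epsilon_t)\,dt,\qquad X^\epsilon_0=x_0.\tag{2.3}$$

**Proposition 2.3** ([21, 13]). As $\epsilon\to0$, the finite-dimensional distributions of $X^\epsilon$ converge to those of
$$X_t=x_0+\mu t+\sigma Z_t,\qquad\sigma=g_q\,\kappa^{-1}\Gamma(1-\gamma)^{-q/2}.\tag{2.4}$$

### 2.1 The likelihood

We observe the path at times $k\delta$, $0\le k\le n$, where $\delta=1/n$. Write $\mathbf 1_k=\mathbf 1_{[k-1,k]}$ and $\zeta_k=\kappa\mathcal W_q(\mathbf 1_k)$. For $\theta=(m,u,H)$, let $P^n_\theta$ be the law of
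$$\xi_k=m+e^u\zeta_k,\qquad1\le k\le n.$$
By Lemma 3.5 below it has a $C^1$ density $p^n_\theta$. The score is $S_n(\theta)=\nabla_\theta\log p^n_\theta$, set to zero where $p^n_\theta=0$. Let $\mathcal I_n(H)$ be the Fisher information at $(0,0,H)$. By equivariance, the information at $(m,u,H)$ is
$$E_u\,\mathcal I_n(H)\,E_u,\qquad E_u=\operatorname{diag}(e^{-u},1,1).\tag{2.5}$$

Fix a true value $(\mu_0,\sigma_0,H_0)$ and put $\theta_0=(0,0,H_0)$. If $X$ has parameters $(\mu,\sigma,H)$, the normalized increments $(X_{k\delta}-X_{(k-1)\delta}-\mu_0\delta)/(\sigma_0\delta^{H_0})$ have law $P^n_{\theta_0+h/\sqrt n}$, where
$$h=\Big(n^{H_0-1/2}\,\frac{\mu-\mu_0}{\sigma_0},\ \sqrt n\Big[\log\frac\sigma{\sigma_0}-(H-H_0)\log n\Big],\ \sqrt n\,(H-H_0)\Big).\tag{2.6}$$
We use $h$ as the local parameter and set
$$\Lambda_n(h)=\frac{p^n_{\theta_0+h/\sqrt n}}{p^n_{\theta_0}},\qquad\Delta_n=\frac{S_n(\theta_0)}{\sqrt n}.$$
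The **MLE** $(\hat\mu,\hat\sigma,\hat H)$ is any measurable maximizer of the likelihood of (2.4) over a compact set $\mathcal K\subset\mathbb R\times(0,\infty)\times(1/2,1)$ that contains the true value in its interior. Its image under (2.6) is denoted by $\hat h_n$.

### 2.2 Local functionals

For $\psi\in C_c^\infty(\mathbb R)$ let $e_\psi=\hat\psi/(2\pi a)$. Then $\|e_\psi\|_{\mathfrak H}\lesssim\|\psi\|_{W^{1,2}}$. Contracting the kernel of $\mathcal W_j(\varphi)$ with $e_\psi$ gives the kernel of $\mathcal W_{j-1}(\varphi\psi)$. Hence
$$\langle D\mathcal W_j(\varphi),e_\psi\rangle=j\,\mathcal W_{j-1}(\varphi\psi),\qquad\mathcal W_j(\varphi)(W+e_\psi)=\sum_{i=0}^j\binom ji\mathcal W_{j-i}(\varphi\psi^i).\tag{2.7}$$

For a compact interval $A$, let $\mathfrak H_A$ be the closure of $\{\hat\varphi a:\varphi\in C_c^\infty(\operatorname{int}A)\}$. Let $L^2_A$ be the space of square-integrable functions of $W|_{\mathfrak H_A}$. Mollifying the kernel shows that $\mathcal W_j(\varphi)\in L^2_A$ if $\varphi$ is supported in $A$. The time shift $\tau_t$ acts on $\mathfrak H$ as multiplication by $e^{it\lambda}$, and we use the same symbol for its action on random variables.

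For $F\in L^2_A$, choose $\chi\in C_c^\infty$ equal to $1$ on $A$ and define
$$\rho_j(F)=\frac{d^j}{dx^j}\Big|_{x=0}\mathbb E\,F(W+xe_\chi)=\mathbb E\big[F\,I_j(e_\chi^{\otimes j})\big],\qquad\rho=(\rho_0,\dots,\rho_r).\tag{2.8}$$
The second equality is the Cameron–Martin formula. These functionals are continuous on $L^2_A$, invariant under shifts, and independent of the choice of $A$ and $\chi$. They describe how the mean of $F$ responds when a constant is added to the underlying Gaussian noise.

Finally, $\mathcal S$ denotes the smooth functions of finitely many variables that, together with all their derivatives, have polynomial growth.

## 3 Main results

### 3.1 The limiting Fisher information

At the parameter $(0,0,H)$, let $\mathcal T$ be the space of square-integrable variables $F=\Phi(\xi_1,\dots,\xi_M)$, with $M$ arbitrary, such that $\rho(F)=0$. Put
$$\dot F=\mathbb E[FS_M]\in\mathbb R^3,\qquad\varsigma^2(F)=\sum_{k\in\mathbb Z}\operatorname{Cov}(F,\tau_kF).$$
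By the lemmas below, the series converges, and $\dot F=\nabla_\theta\mathbb E_\theta\Phi$ when $\Phi\in\mathcal S$.

**Theorem 3.1.** For every $H\in(1/2,1)$, $\mathcal I_n(H)/n$ converges to a positive definite matrix $J(H)$. Moreover,
$$v^TJ(H)v=\sup_{F\in\mathcal T}\big\{2\,v\cdot\dot F-\varsigma^2(F)\big\},\qquad v\in\mathbb R^3.\tag{3.1}$$

### 3.2 Local asymptotic normality and efficiency

Write $J=J(H_0)$, and let $J_0$ be its upper left $2\times2$ block.

**Theorem 3.2.** There is a set $\mathcal H\subset(1/2,1)$ of full Lebesgue measure with the following property. If $H_0\in\mathcal H$, then for all $\mu_0$, $\sigma_0$ and $R$, under the true law,
$$\sup_{|h|\le R}\Big|\log\Lambda_n(h)-h\cdot\Delta_n+\tfrac12h^TJh\Big|\xrightarrow{\ \mathbb P\ }0,\qquad\Delta_n\Rightarrow\mathcal N(0,J).$$
If $H$ is known, so that $h_3=0$, the statement holds for **every** $H_0\in(1/2,1)$, with $J_0$ and the first two coordinates of $\Delta_n$.

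The convolution and local asymptotic minimax theorems [17, 23] therefore apply, with optimal limit law $\mathcal N(0,J^{-1})$. The next result shows that the MLE is efficient in this sense.

**Theorem 3.3.** If $H_0\in\mathcal H$, then $\hat h_n=J^{-1}\Delta_n+o_{\mathbb P}(1)$. In particular, with $(N_1,N_2,N_3)\sim\mathcal N(0,J^{-1})$,
$$\Big(n^{H_0-1/2}\,\frac{\hat\mu-\mu_0}{\sigma_0},\ \frac{\sqrt n}{\log n}\,\frac{\hat\sigma-\sigma_0}{\sigma_0},\ \sqrt n\,(\hat H-H_0)\Big)\Rightarrow(N_1,N_3,N_3).$$
If $H$ is known, the MLE of $(\mu,\sigma)$ has the corresponding expansion for every $H_0\in(1/2,1)$, and
$$\sigma_0^{-1}\big(n^{H_0-1/2}(\hat\mu-\mu_0),\ \sqrt n\,(\hat\sigma-\sigma_0)\big)\Rightarrow\mathcal N(0,J_0^{-1}).$$

The drift rate has no Gaussian counterpart: by the Cameron–Martin theorem, the drift of an fBM cannot be estimated consistently on a bounded interval.

### 3.3 Efficiency with appropriate subsampling

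**Theorem 3.4.** Let $\beta_*=\min\{\gamma,2H-1\}$, $0<\beta<\beta_*/2$ and $\epsilon\le\delta$. For the processes (2.3) and (2.4),
$$d_{TV}\big((X^\epsilon_{k\delta})_{k\le n},(X_{k\delta})_{k\le n}\big)\lesssim\sqrt n\,(\epsilon/\delta)^\beta.$$
The constant does not depend on $\mu$ or $\sigma$, and for fixed ratios $g_j/g_q$ it is locally uniform in $H$.

Consequently, suppose that $\delta\ge\epsilon^\alpha$ with $0<\alpha<\beta_*/(1+\beta_*)$. Then the MLE of the homogenized model, evaluated on multiscale data, has the limit laws of Theorem 3.3. It is also efficient within the multiscale model, whose local experiments have the same Gaussian limit.

### 3.4 Auxiliary tools: bounds on scores and covariances

**Lemma 3.5.** The law $P^n_\theta$ has a density that is $C^1$ jointly in $\theta$ and the space variable. For $\Phi\in\mathcal S$ we have $\nabla_\theta\mathbb E_\theta\Phi=\mathbb E_\theta[\Phi S_n(\theta)]$, and
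$$\|S_n(\theta)\|_{L^4(P^n_\theta)}\lesssim(1+e^{-u})\sqrt n.$$

**Lemma 3.6.** Let $A$ be a compact interval.

(i) For $F\in L^2_A$ and $t\in\mathbb R$, with a constant depending on $A$,
$$|\operatorname{Cov}(F,\tau_tF)|\lesssim\frac{\|F\|_2^2}{(1+|t|)^{1+\gamma}}+\frac{\sum_{j=1}^r\rho_j(F)^2}{(1+|t|)^{\gamma}}.$$

(ii) If $|t|$ exceeds the length of $A$ and $F_N\to0$ weakly in $L^2_A$, then $\operatorname{Cov}(F_N,\tau_tF_N)\to0$.

## 4 Proof of Lemma 3.5

We construct vector fields on Wiener space that move one increment and leave the others fixed.

Choose nonzero, nonnegative $\psi_1,\dots,\psi_K\in C_c^\infty(0,1)$ with disjoint supports. Put $\psi_{k,i}=\psi_i(\cdot-k+1)$ and $e_{k,i}=e_{\psi_{k,i}}$. Functions with disjoint supports are orthogonal in $W^{1,2}$, so
$$\Big\|\sum_{k,i}x_{k,i}e_{k,i}\Big\|^2\lesssim\sum_{k,i}|x_{k,i}|^2.\tag{4.1}$$
The same bound holds for coefficients in a Hilbert space. By (2.7), $\langle D\zeta_l,e_{k,i}\rangle=0$ for $l\ne k$. Define
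$$d_{k,i}=\langle D\zeta_k,e_{k,i}\rangle=\kappa q\,\mathcal W_{q-1}(\psi_{k,i}),\qquad Q_k=\sum_id_{k,i}^2.$$
The law of $Q_k$ does not depend on $k$. We first bound its negative moments.

For $x\in[0,1]^K$ let $e_x=\sum_ix_ie_{1,i}$. By (2.7), $d_{1,i}(W+e_x)$ is a polynomial in $x_i$ alone, of degree $q-1$. Its leading coefficient is the deterministic number $\kappa q\int\psi_i^q>0$.

By the Remez inequality, a polynomial of degree at most $d$ with a coefficient of modulus at least $b$ is bounded by $\eta$ in modulus only on a subset of $[0,1]$ of measure $\lesssim(\eta/b)^{1/d}$. Also, since $\|e_x\|\lesssim1$, the Cameron–Martin formula and Cauchy–Schwarz give
$$\mathbb P(Q_1\le\eta^2)^2\lesssim\mathbb P\big(Q_1(W+e_x)\le\eta^2\big).$$
Integrating over $x$ yields
$$\mathbb P(Q_1\le\eta^2)^2\lesssim\eta^{K/d}\,\mathbb E\big[b^{-K/d}\big].\tag{4.2}$$
Here $d$ bounds the degrees of the $K$ polynomials, and $b$ is the minimum over these polynomials of the largest modulus of a coefficient. In the present case $b$ is bounded below by a positive constant. Thus $Q_k^{-1}$ has moments of any prescribed order once $K$ is large.

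It follows that, for large $K$, the variables $d_{k,i}/Q_k$ are bounded in any prescribed space $\mathbb D^{l,p}$. The fields $V_k=Q_k^{-1}\sum_id_{k,i}e_{k,i}$ satisfy $\langle D\zeta_l,V_k\rangle=\mathbf 1_{\{l=k\}}$.

Let $z_1,\dots,z_n$ belong to a fixed finite sum of Wiener chaoses, and let $U=\sum_kz_kV_k$. Meyer's inequality bounds $\|\operatorname{div}U\|_4$ by the $L^4$ norms of $\|U\|$ and $\|DU\|$. Applying (4.1) to both, followed by Minkowski's inequality and hypercontractivity, we obtain
$$\langle D\zeta_k,U\rangle=z_k,\qquad\|\operatorname{div}U\|_4\lesssim\sqrt n\,\max_k\|z_k\|_2.\tag{4.3}$$

Let $\partial$ be one of $\partial_m,\partial_u,\partial_H$. Take $z_k=e^{-u}\partial\xi_k$, which equals $e^{-u}$, $\zeta_k$ or $\partial_H\zeta_k$ respectively. For $\Phi\in\mathcal S$,
$$\partial\,\mathbb E\Phi(\xi)=\mathbb E\langle D\Phi(\xi),U\rangle=\mathbb E[\Phi(\xi)\operatorname{div}U].\tag{4.4}$$

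For fixed $n$, repeated integration by parts along the $V_k$ shows that the characteristic function of $\xi$ and its $\theta$-gradient decay faster than any power, locally uniformly in $\theta$. Fourier inversion gives a jointly $C^1$ density. Then (4.4) identifies the score with $\mathbb E[\operatorname{div}U\mid\xi]$, and (4.3) gives the bound. ∎

## 5 Proof of Lemma 3.6

Let $\Pi$ be the orthogonal projection onto $\mathfrak H_A$ and let $C_t=\Pi\tau_t\Pi$. Write $F=\sum_jI_j(f_j)$ with $f_j\in\mathfrak H_A^{\odot j}$. Then
$$\operatorname{Cov}(F,\tau_tF)=\sum_{j\ge1}j!\,\langle f_j,C_t^{\otimes j}f_j\rangle,\qquad\rho_j(F)=j!\,\langle f_j,e_\chi^{\otimes j}\rangle.\tag{5.1}$$

For $k\in C_c^\infty(\mathbb R^2)$, consider the bilinear form
$$(\hat\varphi a,\hat\psi a)\mapsto\iint\varphi(s)\psi(s')k(s,s')\,ds\,ds'.$$
Its Hilbert–Schmidt norm is $\lesssim\|k\|_{W^{1,2}}$, by Parseval's identity and the bound $a(\lambda)^{-2}a(\lambda')^{-2}\lesssim1+\lambda^2+\lambda'^2$. On $\mathfrak H_A$, the operator $C_t$ corresponds to the kernel $\chi(s)\chi(s')|t+s'-s|^{-\gamma}$. The rank one operator $C_t^0=|t|^{-\gamma}\,\Pi e_\chi\otimes\Pi e_\chi$ corresponds to $\chi(s)\chi(s')|t|^{-\gamma}$.

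*Proof of (i).* For bounded $t$, Cauchy–Schwarz suffices. For large $|t|$ both kernels are smooth, and
$$\|C_t\|+\|C^0_t\|\lesssim|t|^{-\gamma},\qquad\|C_t-C^0_t\|\lesssim|t|^{-1-\gamma}.$$
For $j\le r$, the $j$th term of (5.1) is therefore
$$|t|^{-j\gamma}\rho_j(F)^2/j!+O\big(|t|^{-1-\gamma}\|F\|_2^2\big).$$
The remaining terms sum in modulus to at most $\|C_t\|^{r+1}\|F\|_2^2\lesssim|t|^{-1-\gamma}\|F\|_2^2$.

*Proof of (ii).* Choose $\chi$ supported so close to $A$ that the kernel of $C_t$ is smooth. Then $C_t$ is compact. We claim that $\|C_t\|<1$.

Otherwise the norm, being attained, provides a nonzero $f\in\mathfrak H_A\cap\mathfrak H_{A+t}$. Such an $f$ is orthogonal to $e_\psi$ whenever $\psi$ vanishes on $A$ or on $A+t$. Since these intervals are disjoint, every test function is a sum of two such functions. Hence the tempered distribution $f/a$ has zero Fourier transform, a contradiction.

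Each $C_t^{\otimes j}$ is compact, and their norms tend to zero. So (5.1) is the quadratic form of a compact operator on $L^2_A$, and it tends to zero along weakly null sequences. ∎

## 6 Proof of Theorem 3.1

We work at $\theta_0=(0,0,H)$ and fix $v\in\mathbb R^3$. Denote the supremum in (3.1) by $J_*(v)$.

### 6.1 The lower bound

For $F=\Phi(\xi_1,\dots,\xi_M)\in\mathcal T$, let
$$T_n(F)=n^{-1/2}\sum_{k=0}^{n-M}\Phi(\xi_{k+1},\dots,\xi_{k+M}).$$
The sequence $\xi$ is stationary under every $\theta$. Lemma 3.5 thus gives $\mathbb E[S_n\,\tau_kF]=\dot F$ for $0\le k\le n-M$, first for $\Phi\in\mathcal S$ and then by density. By Lemma 3.6(i), $\mathbb ET_n(F)^2\to\varsigma^2(F)$. Therefore
$$\mathbb E\big(v\cdot\Delta_n-T_n(F)\big)^2=\frac{v^T\mathcal I_nv}{n}-\big\{2v\cdot\dot F-\varsigma^2(F)\big\}+o(1).\tag{6.1}$$
In particular, $\liminf v^T\mathcal I_nv/n\ge J_*(v)$.

### 6.2 The upper bound

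We turn the score of a long block into an element of $\mathcal T$.

*Step 1: rescaling.* The unitary map $f\mapsto N^{-1/2}f(\cdot/N)$ of $\mathfrak H$ induces a law-preserving map $\mathcal U_N$ on random variables. It sends $L^2_{[0,N]}$ onto $L^2_{[0,1]}$, and
$$\mathcal U_NZ_t=N^HZ_{t/N},\qquad\mathcal U_N\tau_t=\tau_{t/N}\,\mathcal U_N,\qquad\rho_j(\mathcal U_NF)=N^{-j\gamma/2}\rho_j(F).$$
Put $s_N=\mathcal U_N(v\cdot\Delta_N)$. By Lemma 3.5, this sequence is bounded in $L^2$. Each $s_N$ is measurable with respect to
$$\mathcal G_N=\sigma(Z_{k/N}:k\le N)\subset\mathcal G=\sigma(Z_t:t\le1).$$

*Step 2: $s_N\to0$ weakly.* The variables $g=\Phi(Z_{t_1},\dots,Z_{t_l})$ with $\Phi\in C_c^\infty$ and $t_i\le1$ are dense in $L^2(\mathcal G)$. Let $g_N$ be obtained from $g$ by replacing each $t_i$ with $\lfloor Nt_i\rfloor/N$. Then $g_N\to g$ in $L^2$, and Lemma 3.5 gives
$$\mathbb E[s_Ng_N]=N^{-1/2}\,v\cdot\nabla_\theta\,\mathbb E_\theta\Phi\Big(\Big(N^{-H}\sum_{k\le Nt_i}\xi_k\Big)_{i\le l}\Big)\Big|_{\theta=\theta_0},$$
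where the factor $N^{-H}$ is not differentiated. By the chain rule and (2.2),
$$|\mathbb E[s_Ng_N]|\lesssim N^{-1/2-H}\big(N+N^H\log N\big).$$
This tends to zero because $H>1/2$.

*Step 3: removing $\rho(s_N)$.* Choose $g^1,\dots,g^l\in L^2(\mathcal G)$ whose images form a basis of the finite-dimensional space $\mathcal V=\rho(L^2(\mathcal G))$. The approximation in Step 2 provides $\mathcal G_N$-measurable variables $g^i_N\to g^i$ in $L^2$. The vectors $\rho(g^i_N)$ lie in $\mathcal V$ and converge to this basis.

The vectors $\rho(s_N)$ also lie in $\mathcal V$, and they tend to zero by Step 2. Hence, for large $N$, $\rho(s_N)=\sum_ic^i_N\rho(g^i_N)$ with $c^i_N\to0$. The variable $F_N=s_N-\sum_ic^i_Ng^i_N$ is $\mathcal G_N$-measurable and satisfies
$$\rho(F_N)=0,\qquad\|F_N-s_N\|_2\to0.$$

*Step 4: summing over separated blocks.* Fix an integer $b\geq1$ and let $t=1+1/b$. For each integer $i\ne0$, Lemma 3.6(ii) gives $\operatorname{Cov}(F_N,\tau_{it}F_N)\to0$. Lemma 3.6(i) bounds these covariances by $C|i|^{-1-\gamma}$, uniformly in $N$. By dominated convergence,
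$$\sum_{i\in\mathbb Z}\operatorname{Cov}(F_N,\tau_{it}F_N)=\mathbb Es_N^2+o(1).\tag{6.2}$$

Let $N$ be a multiple of $b$ and put
$$M=tN,\qquad F=\frac{\sqrt N}{M}\,\mathcal U_N^{-1}F_N\in\mathcal T.$$
Split $\sum_k\tau_kF$ into residue classes modulo $M$. Minkowski's inequality and (6.2) give
$$\varsigma^2(F)\le M\sum_i\operatorname{Cov}(F,\tau_{iM}F)=t^{-1}\mathbb Es_N^2+o(1).$$
On the other hand,
$$v\cdot\dot F=t^{-1}\mathbb E[F_Ns_N]=t^{-1}\mathbb Es_N^2+o(1).$$
Since $\mathbb Es_N^2=v^T\mathcal I_Nv/N$, we conclude that
$$J_*(v)\ge t^{-1}\limsup_{N\in b\mathbb N}\frac{v^T\mathcal I_Nv}{N}.$$
Fisher information increases with $N$, so the restriction to multiples of $b$ can be dropped. Letting $b\to\infty$ proves that $v^T\mathcal I_nv/n\to J_*(v)$. By polarization the matrices converge, and (3.1) holds.

### 6.3 Positive definiteness

We prove a stronger statement, which is needed again in Section 8:
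$$\text{for every }v\ne0\text{ there is a polynomial }F\in\mathcal T\text{ with }v\cdot\dot F\ne0.\tag{6.3}$$
Inserting a small multiple of this $F$ in (3.1) gives $v^TJ(H)v>0$.

Suppose that $v\cdot\dot F=0$ for all polynomials in $\mathcal T$. By linear algebra, there are constants $c_j$ such that
$$v\cdot\nabla_\theta\mathbb E_\theta F=\sum_{j=0}^rc_j\rho_j(F)\quad\text{for every polynomial }F\text{ in the }\xi_k.\tag{6.4}$$
Taking $F=1$ gives $c_0=0$. By (2.7), $\rho_j(F)=\mathcal R_F^{(j)}(0)$, where $\mathcal R_F$ is the polynomial
$$\mathcal R_F(x)=\mathbb EF(\zeta^x),\qquad\zeta^x_k=\kappa\sum_{i=0}^q\binom qix^i\,\mathcal W_{q-i}(\mathbf 1_k).$$

Let $\varrho=1$ if $q$ is odd and $\varrho=2$ if $q$ is even. In the even case, the symmetry $W\mapsto-W$ shows that $\mathcal R_F$ is even. So in both cases we may assume that only multiples of $\varrho$ occur in (6.4).

There is a centred polynomial $F_*$ such that $\mathcal R_{F_*}(x)=c_*x^\varrho+O(x^{\varrho+1})$ with $c_*>0$:

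- For even $q$, take $F_*=\xi_1^2-1$. Then $c_*=\kappa^2q^2\,\mathbb E\mathcal W_{q-1}(\mathbf 1_1)^2$.
- For odd $q$, take $F_*=\xi_1^3$. Then $c_*=3q\kappa^3\,\mathbb E[\mathcal W_q(\mathbf 1_1)^2\mathcal W_{q-1}(\mathbf 1_1)]$. By the product formula, this is a positive multiple of
$$\int_{[0,1]^3}|t_1-t_2|^{-\gamma(q+1)/2}\big(|t_1-t_3|\,|t_2-t_3|\big)^{-\gamma(q-1)/2}dt.$$

Assume that the largest index with $c_j\ne0$ is $p\varrho$ with $p\ge2$. Apply (6.4) to $F=\prod_{i=1}^p\tau_{ik}F_*$ and let $k\to\infty$. The shift is mixing of all orders, because $\tau_k\to0$ weakly on $\mathfrak H$.

By the product rule, each term on the left of (6.4) contains an undifferentiated centred factor, so the left side tends to zero. Also $\mathcal R_F\to\mathcal R_{F_*}^p$ pointwise, and hence coefficientwise since the degrees are bounded. The right side therefore tends to $c_{p\varrho}(p\varrho)!\,c_*^p\ne0$. This contradiction reduces (6.4) to
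$$v\cdot\nabla_\theta\mathbb E_\theta F=c_\varrho\,\rho_\varrho(F).$$

Now take $F=(\xi_1+\dots+\xi_k)^2$. The left side is $2(v_2+v_3\log k)k^{2H}$. On the right, $\rho_1(F)=0$, while $\rho_2(F)$ is a positive constant times $k^{2H+\gamma}$. Since this holds for all $k$, we get $v_2=v_3=0$, and also $c_2=0$ if $q$ is even.

Finally, take $F=\xi_1$, for which $\mathcal R_F(x)=\kappa x^q$ and $\rho_1(F)=0$. This gives $v_1=0$ in both cases, proving (6.3). ∎

## 7 Proof of Theorem 3.2

### 7.1 The set $\mathcal H$

Define
$$\omega_N(H)=\sup_{n\ge N}\|\mathcal I_n(H)/n-J(H)\|.$$
These functions are measurable and locally bounded by Lemma 3.5. They decrease to zero pointwise by Theorem 3.1. Let $\mathcal H$ be the set of common Lebesgue points of $J(\cdot)$ and all the $\omega_N$. It has full measure.

Fix $h$ and put $\theta_t=\theta_0+th/\sqrt n$ for $t\in[0,1]$. Write $P_t$ and $\mathbb E_t$ for the corresponding law and expectation, and let $s_t=h\cdot S_n(\theta_t)/\sqrt n$. We claim that
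$$\int_0^1\mathbb E_ts_t^2\,dt\to h^TJh\qquad\text{if }H_0\in\mathcal H\text{ or }h_3=0.\tag{7.1}$$
If $h_3=0$, this follows from (2.5) and Theorem 3.1. If $H_0\in\mathcal H$, then for every $N$,
$$\limsup_n\int_0^1\big\|\mathcal I_n(H_0+th_3/\sqrt n)/n-J\big\|\,dt\le\omega_N(H_0).$$
Letting $N\to\infty$ and using (2.5) gives (7.1). This is the only place where $\mathcal H$ is used.

### 7.2 One statistic approximates all the local scores

Fix $\eta\in(0,1)$. By (3.1), there is $F=\Phi(\xi_1,\dots,\xi_M)\in\mathcal T$ such that, with $w=h\cdot\dot F$,
$$h^TJh-2w+\varsigma^2(F)<\eta.\tag{7.2}$$
We may take $\Phi\in\mathcal S$. Indeed, for fixed $M$, both $\dot F$ and $\varsigma^2(F)$ are $L^2$-continuous on $\ker\rho$, and a dense subspace meets a closed subspace of finite codimension in a dense subset of the latter.

Write $T_n=T_n(F)$. By (6.1) and Cauchy–Schwarz,
$$\limsup_n\mathbb E_0(T_n-h\cdot\Delta_n)^2\le\eta,\qquad|w-h^TJh|\le(\eta\,h^TJh)^{1/2}.\tag{7.3}$$
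In particular, $|w|$ and $\varsigma^2(F)$ are bounded independently of $\eta$.

Let $F^\theta$ denote $\Phi(\xi_1,\dots,\xi_M)$ at parameter $\theta$. The maps $\theta\mapsto F^\theta\in L^2$ and $H\mapsto e_\chi\in\mathfrak H$ are locally Lipschitz. By (2.8), with $\rho$ computed at the Hurst index of $\theta$,
$$|\rho(F^\theta)|\lesssim|\theta-\theta_0|\quad\text{near }\theta_0.\tag{7.4}$$

Apply Lemma 3.6(i) at $\theta_t$. By (7.4), its second term contributes $o(1)$ to the variance of $T_n$. Its first term is uniformly summable, and each fixed covariance converges to its value at $\theta_0$. Together with Lemma 3.5, this gives, uniformly in $t$,
$$\operatorname{Var}_tT_n\to\varsigma^2(F),\qquad\mathbb E_t[s_tT_n]=\frac d{dt}\mathbb E_tT_n\to w,\qquad\mathbb E_tT_n\to tw.$$
Put $\Xi_t=s_t-T_n+tw$. Expanding the square and using $\mathbb E_ts_t=0$, (7.1) and (7.2), we find
$$\limsup_n\int_0^1\mathbb E_t\Xi_t^2\,dt\le\eta.\tag{7.5}$$

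### 7.3 The likelihood expansion

On $\mathbb R^n$, define
$$f_t=p^n_{\theta_t}\exp(-tT_n+t^2w/2).$$
Then $\partial_tf_t=\Xi_tf_t$. This also holds at zeros of the density, where its derivative vanishes. For $R>0$, (7.5) gives
$$\limsup_n\int_{\{|T_n|\le R\}}|f_1-p^n_{\theta_0}|\,dx\le e^{R+|w|}\sqrt\eta.\tag{7.6}$$
By Chebyshev's inequality, $\limsup_nP_t(|T_n|>R)\le C/R^2$ for $t=0,1$, with $C$ independent of $\eta$.

The integral in (7.6) dominates
$$\mathbb E_0\Big[\mathbf 1_{\{|T_n|\le R\}}\big|\Lambda_n(h)e^{-T_n+w/2}-1\big|\Big].$$
Use (7.3), and let $n\to\infty$, $\eta\to0$ and $R\to\infty$ in this order. We obtain
$$\log\Lambda_n(h)=h\cdot\Delta_n-\tfrac12h^TJh+o_{\mathbb P}(1).\tag{7.7}$$

Next, if $P_0(B_n)\to0$, then (7.6) gives
$$\limsup_nP_1(B_n)\le C/R^2+e^{2(R+|w|)}\sqrt\eta.$$
Hence $P_1$ is contiguous to $P_0$. Normality now follows from a classical observation of Le Cam [17]. The sequence $\Delta_n$ is tight. For any limit point $\Delta$, (7.7) and Le Cam's first lemma [23, Lemma 6.4] give
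$$\mathbb E\exp\big(h\cdot\Delta-\tfrac12h^TJh\big)=1.$$
If $H_0\in\mathcal H$, this holds for all $h$, so $\Delta\sim\mathcal N(0,J)$. For arbitrary $H_0$ it holds whenever $h_3=0$, so the first two coordinates of $\Delta$ have law $\mathcal N(0,J_0)$.

It remains to prove uniformity in $h$. Let $\Psi_n=\Lambda_n^{1/4}$. Approximating $(p^n_\theta)^{1/4}$ by $(p^n_\theta+c)^{1/4}$ with $c\downarrow0$, we deduce from Lemma 3.5 that $\Psi_n\in W^{1,4}_{\rm loc}$ almost surely, and that
$$\mathbb E_0\Psi_n(h)^4\le1,\qquad\mathbb E_0|\nabla\Psi_n(h)|^4\lesssim\big(1+e^{-h_2/\sqrt n}\big)^4.\tag{7.8}$$
In dimension at most three, $W^{1,4}$ embeds in a Hölder space. So $\Psi_n$ is tight in the uniform norm on balls, and (7.7) holds uniformly on them. ∎

## 8 Proof of Theorem 3.3

Cover the image of $\mathcal K$ under (2.6) by unit lattice cubes. For large $n$, the corresponding parameters satisfy $|m|\lesssim1$ and $|u|\lesssim\log n$, and $H$ stays in a compact subset of $(1/2,1)$. Let $\gamma_-$ be the least value of $\gamma$ there. We first show that, on these cubes,
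$$\mathbb E_0\Psi_n(h)^2\le C_p(1+|h|)^{-p}\qquad\text{for every }p.\tag{8.1}$$
The left side is the Hellinger affinity of $P^n_{\theta_0}$ and $P^n_\theta$, where $\theta=\theta_0+h/\sqrt n$. For any event $B$ it is at most $P^n_{\theta_0}(B)^{1/2}+P^n_\theta(B^c)^{1/2}$. It therefore suffices to construct tests.

*Parameters near $\theta_0$.* By (6.3), there is a vector $F$ of three polynomials in $\mathcal T$ such that $\theta\mapsto\mathbb E_\theta F$ has identity Jacobian at $\theta_0$. Choose $\eta_0>0$ such that $|\mathbb E_\theta F|\ge|\theta-\theta_0|/2$ for $|\theta-\theta_0|\le\eta_0$.

Let $\bar F_n$ be the empirical mean of the shifts of $F$. Lemma 3.6(i), (7.4) and hypercontractivity give
$$\|\bar F_n-\mathbb E_\theta F\|_{L^p(P^n_\theta)}\le C_p\big(n^{-1/2}+|\theta-\theta_0|\,n^{-\gamma_-/2}\big).$$
Both error probabilities of the test $B=\{|\bar F_n|>|\theta-\theta_0|/4\}$ are thus at most $C_p(|h|^{-p}+n^{-p\gamma_-/2})$. Since $|h|\le\eta_0\sqrt n$ and $p$ is arbitrary, (8.1) follows in this region.

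*The remaining parameters.* Estimate $m$ by the sample mean and $e^{2u}$ by the sample variance. Estimate $H$ by inverting the lag one autocorrelation $2^{2H-1}-1$. Call the result $\tilde\theta=(\tilde m,\tilde u,\tilde H)$.

By Lemma 3.6(i) and hypercontractivity, the averages of $\zeta_k$, $\zeta_k^2$ and $\zeta_k\zeta_{k+1}$ are within $O(n^{-\gamma_-/2})$ of their means in every $L^p$. Hence, for every $\eta_1>0$ and every $p$, uniformly in $\theta$,
$$P^n_\theta\big(e^{-u}|\tilde m-m|+|\tilde u-u|+|\tilde H-H|>\eta_1\big)=O(n^{-p}).$$
For small $\eta_1$, the test $B=\{|\tilde\theta-\theta_0|>\eta_1\}$ has errors $O(n^{-p})$ against all $\theta$ with $|\theta-\theta_0|>\eta_0$. As $|h|\lesssim n$, this completes the proof of (8.1).

On a unit cube $Q$, the Gagliardo–Nirenberg inequality gives
$$\sup_Q\Psi_n\lesssim\|\Psi_n\|_{L^2(Q)}^{1/7}\,\|\Psi_n\|_{W^{1,4}(Q)}^{6/7}.$$
On our cubes, the gradient bound in (7.8) is at most a fixed power of $1+|h|$, up to a constant. Indeed, either $|u|\le1$, or $|h|\ge\sqrt n$ and $e^{|u|}\le n^C$. Hölder's inequality and (8.1) now yield
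$$\mathbb E_0\sup_Q\Psi_n\le C_p\big(1+\operatorname{dist}(0,Q)\big)^{-p}\qquad\text{for every }p.$$

Since $\Psi_n(\hat h_n)\ge\Psi_n(0)=1$, Markov's inequality and summation over cubes show that $\hat h_n$ is tight. The image of $\mathcal K$ eventually contains any given ball, and $J$ is positive definite. The uniform expansion of Theorem 3.2 therefore implies $\hat h_n=J^{-1}\Delta_n+o_{\mathbb P}(1)$. The stated limits follow from (2.6). When $H$ is known, the same argument applies in the plane $h_3=0$. ∎

## 9 Proof of Theorem 3.4

Put $\ell=\delta/\epsilon$. We may assume that $\ell$ is large, since otherwise the bound is trivial. Let
$$a_\ell(\lambda)=\frac{a(\lambda)}{1+i\lambda/\ell},\qquad y_t=W(e^{it\lambda}a_\ell).$$
Define $\mathcal W^\ell_j$, for every $j$, by replacing $a$ with $a_\ell$ in Definition 2.1.

The covariance of $y$ is the convolution of $|t|^{-\gamma}$ with $\ell e^{-\ell|t|}/2$. Its variance is therefore $\nu^{-2}$, where $\nu=(\Gamma(1-\gamma)\ell^\gamma)^{-1/2}$, and its correlation function satisfies
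$$0\le c(t)\lesssim\min\{1,(\ell|t|)^{-\gamma}\}.\tag{9.1}$$
The process $\nu y$ has the law of $(Y^\epsilon_{\delta t})_t$, and $\nu^j\mathcal W^\ell_j(\varphi)=\int\varphi(t)\mathrm{He}_j(\nu y_t)dt$. The increments of $X^\epsilon$ thus have the joint law of $\mu\delta+\sigma\delta^H\zeta^\ell_k$, where
$$\zeta^\ell_k=\kappa\sum_{j=q}^d\frac{g_j}{g_q}\,\nu^{j-q}\,\mathcal W^\ell_j(\mathbf 1_k).$$

We first claim that
$$\|\zeta^\ell_k-\zeta_k\|_2\lesssim\ell^{-\beta}.\tag{9.2}$$
For the term $j=q$, use
$$\Big|\prod_l(1+i\lambda_l/\ell)^{-1}-1\Big|\le\sum_l|\lambda_l/\ell|^\beta$$
together with (2.1), which applies because $q\gamma+2\beta<1$. For $j>q$, we have $q\gamma+2\beta\le j\gamma$, so (9.1) gives
$$\mathbb E\big[(\nu^{j-q}\mathcal W_j^\ell(\mathbf 1_k))^2\big]=j!\,\nu^{-2q}\iint_{[0,1]^2}c(t-s)^j\,ds\,dt\lesssim\ell^{-2\beta}.$$

We now repeat the construction of Section 4 for $\zeta^{(t)}=(1-t)\zeta+t\zeta^\ell$, $0<t\le1$, replacing each $e_\psi$ by $e_{\psi+\psi'/\ell}$. Since $e_{\psi+\psi'/\ell}=\hat\psi/(2\pi\overline{a_\ell})$, this direction acts on $\mathcal W^\ell_j$ by (2.7) with the function $\psi$. It acts on $\mathcal W_q$ with the function $\psi+\psi'/\ell$. Both functions are supported in $\operatorname{supp}\psi$.

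Consequently (4.1) still holds, each direction moves only one increment, and $d_{1,i}(W+e_x)$ is still a polynomial in $x_i$ alone, now of degree $d-1$. Only the negative moments of $b$ in (4.2) need to be checked.

The coefficient of $x_i^{q-1}$ is
$$\kappa q\int\psi_i^q+O(1/\ell)+t\sum_{j>q}C_j\,\nu^{j-q}\,\mathcal W^\ell_{j-q}(\psi_i^q),$$
with deterministic $O(1/\ell)$ and bounded constants $C_j$. If $d=q$, it is bounded below. If $d>q$, the random term has $L^p$ norm $O(t\nu)$ for every $p$, by (9.1) and hypercontractivity. So $b\gtrsim1$ outside an event of probability $O((t\nu)^p)$, for every $p$. On that event we use the leading coefficient, which is deterministic and has modulus $\gtrsim t\nu^{d-q}\ge(t\nu)^d$. All negative moments of $b$ are therefore bounded uniformly in $t$ and $\ell$.

Apply (4.3) with $z_k=\zeta^\ell_k-\zeta_k$. For $\Phi\in C_c^\infty(\mathbb R^n)$, (9.2) gives
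$$\Big|\frac d{dt}\mathbb E\Phi(\zeta^{(t)})\Big|=\big|\mathbb E[\Phi(\zeta^{(t)})\operatorname{div}U]\big|\lesssim\|\Phi\|_\infty\sqrt n\,\ell^{-\beta}.$$
Integrating in $t$ proves the total variation bound.

If $\delta\ge\epsilon^\alpha$, this bound is at most a constant times $n^{1/2-\beta(1-\alpha)/\alpha}$. When $\alpha<\beta_*/(1+\beta_*)$, it tends to zero for $\beta$ close to $\beta_*/2$, locally uniformly in the parameters. The remaining assertions follow from Theorems 3.2 and 3.3. ∎

## 10 Some considerations on the scope and use of the results

The proofs are carried out in the stationary model $\xi_k=m+e^u\zeta_k$. They therefore also cover a fixed sampling step and a growing horizon, where all three parameters have rate $\sqrt n$.

We have no closed formula for $J(H)$, and the exact MLE is not easy to compute. However, (6.1) shows that the efficient score is approximated arbitrarily well by sums of statistics of a fixed window. Each such statistic gives a lower bound on $J(H)$ through (3.1).

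Two limitations remain. First, we have not proved that $\mathcal H=(1/2,1)$. By Section 7, the joint results hold at any $H_0$ satisfying (7.1), so locally uniform convergence in Theorem 3.1 together with continuity of $J$ would suffice. Second, the subsampling condition in Theorem 3.4 is sufficient, and we do not claim that it is necessary.
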